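\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\E}{\mathop{\mathbf{E}}}
\newcommand{\Rot}{\operatorname{Rot}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\bits}{\{0,1\}}
\newcommand{\nk}[1]{\left\|#1\right\|_K}
\newcommand{\nq}[1]{\left\|#1\right\|_K^{\mathrm Q}}
\newcommand{\nop}[1]{\left\|#1\right\|_{\mathrm{op}}}

\title{Explicit Partition Expanders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In a \emph{partition expander}, the endpoints of a random edge receive almost
independent colors under every coloring of the vertices with $K$ colors.
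Gavinsky and Pudl\'ak proved that random graphs of degree $O(\log K)$ have this
property, while the spectral method needs degree linear in $K$, and they asked
for an explicit construction.

We construct explicit partition expanders of degree $O(\log^2K)$ on $2^n$
vertices, for all $K$ up to $2^{n^{\Omega(1)}}$. This is an exponential
improvement over the spectral method. We also prove a lower bound on the degree
that matches random graphs up to a constant factor.

In communication complexity we obtain an explicit PRG of seed length
$n+O(\log k)$ against simultaneous messages of length $k\le n^{\Omega(1)}$.
It extends to quantum messages and to many players.
\end{abstract}

\section{Introduction}

Many pseudo-random properties of graphs follow from a large spectral gap, so
that the standard explicit expanders have them. Others hold in a random graph
for reasons that the eigenvalues do not reflect, and these call for
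constructions of their own. The following property, introduced by Gavinsky and
Pudl\'ak~\cite{GP14}, is of the second kind.

\begin{definition}[Partition expanders]\label{d_pex}
A regular graph $G$ on a set $V$ is a \emph{$(K,\delta)$-partition expander} if
the following holds for all $c:V\to[K]$. Take a uniform vertex $u$, a uniform
neighbor $v$ of $u$, and an independent uniform vertex $v'$. Then
$(c(u),c(v))$ and $(c(u),c(v'))$ are within statistical distance~$\delta$.
\end{definition}

The main theorem of~\cite{GP14} implies that a random $d$-regular graph on $N$
vertices is likely to be a $(K,\delta)$-partition expander already for some
$d\in O(\log K/\delta^2)$, provided that $K\in O(\sqrt N)$ and
$d\in O(N^{1/3})$. The same paper gives the lower bound
$d\in\Omega(\log K/\log\log K)$. It also shows that an optimal spectral gap
yields degree $O(K/\delta^2)$, and that the gap alone yields essentially nothing
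better. Its principal open problem is to construct partition expanders of degree
$O(\log K)$ explicitly. We know of no earlier explicit construction that
improves on the spectral bound.

\subsection{Our results}

In Section~\ref{s_con} we construct simple regular $(K,\delta)$-partition
expanders of degree
\[
O\!\left(\log^2K/\delta^4\right)
\]
on $2^n$ vertices, for every $n\ge C(\log K/\delta)^{19}$. The neighbors of a
vertex are computable in time polynomial in $n$. This settles the problem
of~\cite{GP14} up to squaring the degree. We do not reach degree $O(\log K)$,
and our range of $K$ is smaller than the one available for random graphs.

Gavinsky and Pudl\'ak suggested trying the zig-zag product~\cite{RVW02}, pointing
to its use by Mendel and Naor~\cite{MN14}. The difficulty is that the small
graph in the product would have to be a partition expander itself, and so would
have more than $K$ vertices. We use small graphs on only
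$(\log K/\delta)^{O(1)}$ vertices, but \emph{each cloud gets its own small graph,
described by the name of that cloud}. Any one of these graphs is exposed by a
suitable coloring. However, the colors in a cloud carry fewer bits than the
description of its graph, and so on average over the clouds the small graph looks
complete. The product therefore lowers the degree while remaining
indistinguishable from a blow-up of the big graph. Alternating it with squaring,
we simulate a long random walk by a single step.\footnote{The alternation of
squaring and zig-zag is from~\cite{RVW02,Rei08}, and our accounting of errors
resembles that of~\cite{INW94}. That a few short messages cannot describe a
large shared table is the idea behind the lower bounds for simultaneous messages
in~\cite{NW93,PRS97,BGKL03,BJKS02}. Taking random bits from the input is an idea
of Goldreich and Wigderson~\cite{GW02}.}

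In Section~\ref{s_low} we compare our graphs with optimal ones. We prove that
degree $\Omega(\log K/\delta^2)$ is necessary, which removes the $\log\log K$ gap
of~\cite{GP14} and determines the dependence on $\delta$. Our degree is thus of
the order of the square of the optimum. We also show that the square is nearly
unavoidable for products of the kind we use.

In Section~\ref{s_prg} we give an explicit \emph{Pseudo-Random Generator (PRG)}
of seed length $n+2\log k+O(1)$ against \emph{Simultaneous Message Passing
(SMP)} protocols with $n$-bit inputs and $k$-bit messages, for
$k\le n^{\Omega(1)}$. The explicit generator of Impagliazzo, Nisan and
Wigderson~\cite{INW94} needs $n+O(k)$ bits,\footnote{That generator also fools
interactive protocols, for which an overhead of $\Omega(k)$ is necessary.} and
seed length $n+O(\log k)$ was known only non-constructively~\cite{GP14}. We
extend the generator to many players and to quantum messages, and we obtain an
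explicit ultra-separation in the sense of~\cite{GP14}.

\section{Notation and tools}\label{s_not}

Logarithms are binary, and we write $k=\log K$. Graphs may have loops and
parallel edges unless they are called \emph{simple}. A $D$-regular graph $G$ on
$V$ is given by its \emph{rotation map}, an involution $\Rot_G$ of $V\times[D]$.
Here $\Rot_G(v,a)=(w,b)$ means that the edge labeled $a$ at $v$ leads to $w$ and
is labeled $b$ there. The graph $G^2$ has degree $D^2$, and its rotation map takes
two calls to $\Rot_G$. We call a family of graphs on $\bits^n$ \emph{explicit} if
one algorithm computes the rotation maps, given the parameters, in time
polynomial in~$n$.

Let $A_G$ be the transition matrix of the random walk on $G$. Let $I_V$ be the
identity matrix indexed by $V$, and let $J_V$ be the matrix with all entries
$1/|V|$. We drop the subscripts when they are clear. The operator norm and the
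Frobenius norm are denoted by $\nop{\cdot}$ and $\|\cdot\|_F$.

\begin{definition}[Tests]\label{d_test}
A \emph{test} consists of two colorings $c,c':V\to[K]$ and a function
$T:[K]^2\to\bits$. Its \emph{value} on a real $V\times V$ matrix $M$ is
\[
\frac1{|V|}\sum_{u,v\in V}M_{uv}\,T(c(u),c'(v)).
\]
We denote by $\nk M$ the largest absolute value that a test takes on $M$.
\end{definition}

This is a seminorm. If $\nk{A_G-J}\le\delta$, then $G$ is a
$(K,\delta)$-partition expander, as one sees by taking $c=c'$. The value of a
test on a doubly stochastic matrix lies in $[0,1]$.

\begin{lemma}\label{l_norm}
Let $M$ be a real square matrix and let $P,Q$ be doubly stochastic. Then:
\begin{enumerate}
\item $\nk{M^{\mathsf T}}=\nk M$;
\item $\nk{PMQ}\le\nk M$, if the three matrices have the same size;
\item $\nk{M\otimes P}\le\nk M$;
\item $\nk M\le K\nop M$.
\end{enumerate}
\end{lemma}

\begin{proof}
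For (1), exchange the roles of the two colorings. Permuting rows or columns does
not change the seminorm, so (2) follows by writing $P$ and $Q$ as convex
combinations of permutation matrices. For (3), let $P$ be indexed by $W$. The
value of $(c,c',T)$ on $M\otimes P$ is the average, with weights $P_{xy}/|W|$, of
the values of $(c(\cdot,x),c'(\cdot,y),T)$ on $M$. For (4), let $C_i$ and $C'_j$
be the color classes. The absolute value of the test is at most
$|V|^{-1}\sum_{i,j}\nop M\sqrt{|C_i||C'_j|}\le K\nop M$, by Cauchy--Schwarz.
\end{proof}

Our construction starts from an ordinary expander.

\begin{lemma}\label{l_base}
There are explicit $16$-regular graphs $G$ on $\bits^m$, for all $m\ge2$, with
$\nop{A_G-J}\le0.9$.
\end{lemma}

\begin{proof}
The Margulis--Gabber--Galil graph on $\mathbb Z_s^2$ is $8$-regular and is given
by fixed invertible affine maps. For every $s$, its nontrivial eigenvalues are at
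most $5\sqrt2<0.9\cdot8$ in absolute value~\cite[Theorem~8.2]{HLW06}. Take
$s=2^{\lfloor m/2\rfloor}$. If $m$ is even, double each edge. If $m$ is odd,
take the tensor product with the graph whose transition matrix is $J_{\bits}$.
\end{proof}

We will use the Azuma--Hoeffding inequality~\cite{Hoe63} in exponential form,
together with the usual bound on a maximum.

\begin{lemma}\label{l_conc}\leavevmode
\begin{enumerate}
\item Let $Z$ be a function of $m$ random variables that are revealed in order,
with $\E Z=0$. Suppose that after any history, the conditional expectations of
$Z$ for any two values of the next variable differ by at most $\ell$. Then
$\E e^{\theta Z}\le e^{\theta^2\ell^2m/8}$ for all $\theta>0$.
\item Let $Z_1,\dots,Z_M$ satisfy $\E e^{\theta Z_i}\le b\,e^{\theta^2\sigma^2/2}$
for all $\theta>0$, where $b\ge1$. Then $\E\max_iZ_i\le\sigma\sqrt{2\ln(bM)}$.
\end{enumerate}
\end{lemma}

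Part (2) follows from $e^{\theta\E\max_iZ_i}\le\sum_i\E e^{\theta Z_i}$ by
optimizing over $\theta$.

\section{Zig-zag products as partition expanders}\label{s_con}

Our main result is the following.

\begin{theorem}\label{t_main}
There is a constant $C$ such that for all $K\ge2$, $\delta\in(0,1)$ and
$n\ge C(\log K/\delta)^{19}$ there is an explicit simple $d$-regular graph $G$
on $\bits^n$ with
\[
d\in O\!\left(\frac{\log^2K}{\delta^4}\right)
\qquad\text{and}\qquad \nk{A_G-J}\le\delta .
\]
In particular, $G$ is a $(K,\delta)$-partition expander. If loops are allowed,
then $d$ can be taken to be a power of two.
\end{theorem}

\begin{corollary}\label{c_main}
For every fixed $\delta>0$ there are explicit $(K,\delta)$-partition expanders
of degree $d$ on $2^n$ vertices with $K\in2^{\Omega(\sqrt d)}$ and
$\log K\in\Theta(n^{1/19})$.
\end{corollary}

The proof uses two lemmas. The first concerns a step inside a cloud, and the
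second concerns the product built from such steps.

Let $q,D\ge2$. A \emph{table} is a family $\pi=(\pi_{z,y})_{z,y\in[q]}$ of
permutations of $[D]$. There are $\tau=(D!)^{q^2}$ tables, and we number them
from $0$ to $\tau-1$ by writing the $q^2$ permutations in the factorial number
system. Let $V=\bits^m$, where
\begin{equation}\label{e_size}
m\ge q^2D\log D .
\end{equation}
For $v\in V$, read as an integer, let $\pi^v$ be the table numbered
$v\bmod\tau$. It is computable from $v$ in time polynomial in $m$. By
\eqref{e_size} we have $2^m\ge\tau$, and therefore every table $\pi$ satisfies
\begin{equation}\label{e_bal}
\Pr_{v\in V}[\pi^v=\pi]\le\frac{\lceil2^m/\tau\rceil}{2^m}\le\frac2\tau .
\end{equation}

Let $H$ be the transition matrix of the following step on
$V\times[D]\times[q]$:
\[
(v,a,z)\ \longmapsto\ (v,\pi^v_{z,y}(a),y),\qquad y\in[q]\text{ uniform}.
\]
For each $z$, the state $(v,b,y)$ is reached from exactly one state $(v,a,z)$, so
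$H$ is doubly stochastic. We compare it with
$H_*=I_V\otimes J_{[D]}\otimes J_{[q]}$, which moves to a uniform point of the
cloud of $v$.

\begin{lemma}\label{l_cloud}
$\nk{H-H_*}\le2\sqrt{k/q}$.
\end{lemma}

The bound does not depend on $D$. In the proof it matters that the colorings may
vary from cloud to cloud, while $T$ is the same for all clouds.

\begin{proof}
Fix a test $(c,c',T)$. For $\gamma,\gamma':[D]\times[q]\to[K]$ and a table $\pi$,
put
\[
S_{\gamma,\gamma'}(\pi)=\sum_{z,y\in[q]}\ \sum_{a\in[D]}
\Bigl(T\bigl(\gamma(a,z),\gamma'(\pi_{z,y}(a),y)\bigr)
-\frac1D\sum_{b\in[D]}T\bigl(\gamma(a,z),\gamma'(b,y)\bigr)\Bigr).
\]
With $c_v=c(v,\cdot,\cdot)$ and $c'_v=c'(v,\cdot,\cdot)$, the value of the test
on $H-H_*$ is
\begin{equation}\label{e_val}
\frac1{q^2D}\E_vS_{c_v,c'_v}(\pi^v)
\ \le\ \frac1{q^2D}\E_v\max_{\gamma,\gamma'}S_{\gamma,\gamma'}(\pi^v).
\end{equation}

Fix $\gamma,\gamma'$ and let $\pi$ be a uniform table, so that
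$\E S_{\gamma,\gamma'}(\pi)=0$. Following Maurey~\cite{Mau79}, reveal the $q^2D$
values $\pi_{z,y}(a)$ one at a time. Let $b$ and $b'$ be two possibilities for the
next value. Composing $\pi_{z,y}$ with the transposition of $b$ and $b'$ is a
bijection between the corresponding sets of completions of the table. It changes
two summands, each by at most~$1$. So Lemma~\ref{l_conc}(1) applies with
$\ell=2$, and together with \eqref{e_bal} it gives
\[
\E_v e^{\theta S_{\gamma,\gamma'}(\pi^v)}\le2\,e^{\theta^2q^2D/2}
\qquad\text{for all }\theta>0 .
\]

There are $K^{2qD}$ pairs $(\gamma,\gamma')$. Since $qDk\ge4$, we have
$\ln(2K^{2qD})=(2qDk+1)\ln2\le2qDk$. By Lemma~\ref{l_conc}(2), the right side of
\eqref{e_val} is at most
\[
\frac{\sqrt{q^2D}\cdot\sqrt{4qDk}}{q^2D}=2\sqrt{k/q}.
\]
Replacing $T$ by $1-T$ negates the value, so the same bound holds for its
absolute value.
\end{proof}

\begin{definition}[Table product]\label{d_prod}
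Let $G$ be a $D$-regular graph on $V=\bits^m$, and assume \eqref{e_size}. The
graph $G\circledast q$ has vertex set $V\times[D]\times[q]^2$ and edge labels
$[q]^2$. Its rotation map is
\[
\bigl((v,a,z_1,z_2),(y_1,y_2)\bigr)\ \longmapsto\
\bigl((w,b,y_1,y_2),(z_1,z_2)\bigr),
\]
where
\[
a'=\pi^v_{z_1,y_2}(a),\qquad (w,b')=\Rot_G(v,a'),\qquad
b=(\pi^w_{y_1,z_2})^{-1}(b').
\]
\end{definition}

Applied to its own output, this map computes $b'$, then $(v,a')$, and then $a$.
Hence it is an involution, and $G\circledast q$ is a $q^2$-regular graph. The
label of an edge reappears in the last two coordinates of its far end, so there
are no parallel edges.

\begin{lemma}\label{l_prod}
$\nk{A_{G\circledast q}-A_G\otimes J}\le4\sqrt{k/q}$, where $J$ is indexed by
$[D]\times[q]^2$.
\end{lemma}

\begin{proof}
Let $F=H\otimes I_{[q]}$ and $F_*=H_*\otimes I_{[q]}$. Let $P$ be the permutation
matrix of the map $(v,a,s,t)\mapsto(\Rot_G(v,a),t,s)$. A random step in
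$G\circledast q$ decomposes as
\[
(v,a,z_1,z_2)\xrightarrow{\ F\ }(v,a',y_2,z_2)\xrightarrow{\ P\ }
(w,b',z_2,y_2)\xrightarrow{\ F^{\mathsf T}\ }(w,b,y_1,y_2),
\]
so $A_{G\circledast q}=FPF^{\mathsf T}$. If $F_*$ is used in place of $F$, then
$a',y_2,b,y_1$ are uniform and independent. In that case $w$ is a random neighbor
of $v$, and $(b,y_1,y_2)$ is uniform and independent of $w$. Thus
$F_*PF_*^{\mathsf T}=A_G\otimes J$. The difference of the two matrices is
\[
(F-F_*)PF^{\mathsf T}+F_*P(F-F_*)^{\mathsf T}.
\]
By Lemma~\ref{l_norm}(1)--(3), each term has seminorm at most $\nk{H-H_*}$.
Lemma~\ref{l_cloud} finishes the proof.
\end{proof}

We can now assemble the construction.

\begin{proof}[Proof of Theorem~\ref{t_main}]
At the cost of constant factors, assume that $K$ and $1/\delta$ are powers of two.
Let $L=2^t$, $q$ and $r$ be the least powers of two such that
\begin{equation}\label{e_par}
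L\ge7\Bigl(k+\log\frac4\delta\Bigr),\qquad
q\ge\frac{256\,kL^2}{\delta^2},\qquad
r\ge\frac{256\,k}{\delta^2}.
\end{equation}
Then $L,r\le q$. Also $L\in O(k/\sqrt\delta)$, so $q\in O((k/\delta)^3)$. For a
suitable $C$, the hypothesis therefore gives $n\ge5q^6\log q$. Put
\[
n_0=n-(6t+2)\log q-2\log r .
\]
Since $t\le\log q$, we have $n_0\ge4q^6\log q$.

\emph{The graphs.} Let $G_0$ be the graph of Lemma~\ref{l_base} on
$\bits^{n_0}$, with each edge repeated $q^2/16$ times. Define
\[
G_{i+1}=G_i^2\circledast q\quad(0\le i<t),\qquad G'=G_t\circledast r .
\]
Each $G_i$ is $q^2$-regular, and its vertices are strings of length
$n_0+6i\log q$. The products defining $G_{i+1}$ have $D=q^4$, so \eqref{e_size}
asks for $4q^6\log q$ bits. The last product has $D=q^2$ and asks for fewer. Hence
all the products are defined. The graph $G'$ has vertex set $\bits^n$, and its
degree $r^2\le2^{18}k^2/\delta^4$ is a power of two.

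One evaluation of $\Rot_{G_{i+1}}$ takes two evaluations of $\Rot_{G_i}$ and
polynomial additional time. As $2^t=L\le n$, the graph $G'$ is explicit.

\emph{The error.} Write $A_i=A_{G_i}$. Let $B_i=A_0^{2^i}\otimes J$, where $J$ is
indexed by the $6i\log q$ added bits, and let $e_i=\nk{A_i-B_i}$. Then $e_0=0$ and
$B_{i+1}=B_i^2\otimes J$. From
$A_i^2-B_i^2=(A_i-B_i)A_i+B_i(A_i-B_i)$ and Lemma~\ref{l_norm}(2) we get
$\nk{A_i^2-B_i^2}\le2e_i$. By Lemmas~\ref{l_prod} and~\ref{l_norm}(3),
\[
e_{i+1}\le\nk{A_{i+1}-A_i^2\otimes J}+\nk{(A_i^2-B_i^2)\otimes J}
\le4\sqrt{k/q}+2e_i .
\]
Consequently $e_t\le4L\sqrt{k/q}\le\delta/4$. Since $0.9^7<1/2$,
Lemma~\ref{l_norm}(3) and (4) give
\[
\nk{B_t-J}\le\nk{A_0^L-J}\le K\cdot0.9^L\le\delta/4 .
\]
One more application of Lemma~\ref{l_prod} yields
\[
\nk{A_{G'}-J}\le4\sqrt{k/r}+e_t+\nk{B_t-J}\le3\delta/4 .
\]
This proves the version with loops.

\emph{Removing the loops.} At each vertex $(v,a,z_1,z_2)$ of $G'$, delete the edge
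labeled $(z_1,z_2)$. The rotation map preserves the set of these vertex--label
pairs, and every loop is among them. What remains is an explicit simple
$(r^2-1)$-regular graph $G$. We have $A_{G'}=(1-r^{-2})A_G+r^{-2}P'$ for a
permutation matrix $P'$. Hence $\nk{A_G-A_{G'}}\le r^{-2}\le\delta/4$, and
$\nk{A_G-J}\le\delta$.
\end{proof}

\section{Explicit vs.\ optimal partition expanders}\label{s_low}

To measure how much explicitness has cost us, we determine the optimal degree.

\begin{theorem}\label{t_low}
Let $K\ge4$ and $\delta\le1/3$. If a simple $d$-regular graph on $N\ge2d$ vertices
is a $(K,\delta)$-partition expander, then $d\in\Omega(\log K/\delta^2)$.
\end{theorem}

So, in the range covered by the random construction of~\cite{GP14}, the optimal
degree is $\Theta(\log K/\delta^2)$. In the lower bound of~\cite{GP14}, the color
of a vertex lists a short prefix of each neighbor. We superimpose the neighbors
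instead, using the majority encoding known from random access
codes~\cite{ALMO08}.

\begin{proof}
We use the inequality $\beta_i:=4^{-i}\binom{2i}i\ge1/\sqrt{4i+1}$, which follows
by induction on $i$. Let $m_0=\lfloor(\log K)/2\rfloor$ and $1\le m\le m_0$. For
$j\in[m]$ and each vertex $u$, choose an independent uniform sign $\sigma_j(u)$.
Let $\mu_j(v)$ be the majority of $\sigma_j$ over the neighbors of $v$, with ties
broken by a fresh sign. The coloring $c(v)=(\sigma_j(v),\mu_j(v))_{j\in[m]}$ uses
at most $4^m\le K$ colors.

For a fixed pair $(u,v)$, the signs $\xi_j=\sigma_j(u)\mu_j(v)$ are independent,
and they are determined by $c(u)$ and $c(v)$. If $u$ is not a neighbor of $v$,
their mean is $0$. Otherwise their mean is the probability that the vote of $u$ is
decisive, namely $\rho=\beta_{\lfloor d/2\rfloor}\ge1/\sqrt{3d}$.

Let $p_x(S)$ be the probability that $m$ independent signs of mean $x$ form a
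vector in $S\subseteq\{\pm1\}^m$. On average over $c$, the event $\xi\in S$ has
probability $p_\rho(S)$ for a random edge, and probability
$\frac dNp_\rho(S)+(1-\frac dN)p_0(S)$ for a random pair. As $d/N\le1/2$, partition
expansion implies
\begin{equation}\label{e_low}
p_\rho(S)-p_0(S)\le2\delta\qquad\text{for every }S .
\end{equation}

First take $m=m_0$ and $S=\{\xi:\sum_j\xi_j\ge\rho m/2\}$. By Hoeffding's
inequality, the left side of \eqref{e_low} is at least
$1-2e^{-\rho^2m/8}\ge1-2e^{-m_0/(24d)}$. Since $\delta\le1/3$, we get
$m_0\le44d$.

Next let $m=2i+1$ be the largest odd integer not exceeding $\min\{m_0,d\}$, so
that $m\ge m_0/88$. Take $S=\{\xi:\sum_j\xi_j>0\}$. Then
\[
\frac{\partial}{\partial x}p_x(S)=\frac m2\,\beta_i\,(1-x^2)^i .
\]
This is nonnegative on $[0,1]$. For $x\le1/\sqrt{3d}$ we have
$(1-x^2)^i\ge1-i/(3d)\ge5/6$ and $\beta_i\ge1/\sqrt{2m}$, so there the derivative
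is at least $\sqrt m/4$. Now \eqref{e_low} gives $2\delta\ge\sqrt{m/(48d)}$, that
is, $d\ge m/(192\delta^2)\in\Omega(\log K/\delta^2)$.
\end{proof}

The square in Theorem~\ref{t_main} arises because an edge of $G'$ consists of two
independent steps of degree $r$. Neither a different analysis nor different
small graphs could make $r$ much smaller.

\begin{proposition}\label{p_two}
Let $G$ have $N\ge100r^2$ vertices. Suppose that $A_G=BB'$, where $B$ and $B'$ are
doubly stochastic and have at most $r$ nonzero entries in each row and column. If
$G$ is a $(K,0.9)$-partition expander, then $K<(100r^2)^{2r}$, and so
$r\in\Omega(\log K/\log\log K)$.
\end{proposition}

\begin{proof}
Let $X_u$ be the support of row $u$ of $B$, and let $Y_v$ be the support of column
$v$ of $B'$. Choose a random map $h$ from the vertices to $[100r^2]$, and color $u$
by $(h(X_u),h(Y_u))$. This uses at most $(100r^2)^{2r}$ colors. The sets $h(X_u)$
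and $h(Y_v)$ meet whenever $(u,v)$ is an edge. For a random pair and a random $h$,
they meet with probability at most $r^2/N+1/100\le0.02$. So some $h$ gives
statistical distance at least $0.98$.
\end{proof}

\section{Explicit PRGs in communication complexity}\label{s_prg}

In an SMP protocol each player holds an $n$-bit input and sends one message to a
referee, who accepts or rejects. We allow public randomness. A generator
\emph{$\delta$-fools} a protocol if the acceptance probabilities on its output and
on independent uniform inputs differ by at most $\delta$. By averaging, it is
enough to fool the protocols that do not use randomness.

For two players with $k$-bit messages, such a protocol is exactly a test with
$K=2^k$. As observed in~\cite{GP14}, one can then output a random edge of a
partition expander. Theorem~\ref{t_main}, with $d$ a power of two, gives the
following.

\begin{corollary}\label{c_prg}
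For $n\ge C(k/\delta)^{19}$ there is a generator, computable in time polynomial
in $n$, that has seed length $n+2\log k+4\log(1/\delta)+O(1)$ and $\delta$-fools
every two-player SMP protocol with $k$-bit messages.
\end{corollary}

\subsection{Many players}

The overhead remains logarithmic when one seed has to serve $p$ players.

\begin{theorem}\label{t_many}
There is a constant $C'$ such that for $p\ge2$ and $n\ge C'(pk/\delta)^{C'}$ there
is a generator, computable in time polynomial in $n$, that has seed length
$n+O(\log(pk/\delta))$ and $\delta$-fools every $p$-player SMP protocol with
$k$-bit messages.
\end{theorem}

\begin{proof}
Let $K=2^k$. Apply Theorem~\ref{t_main} with $K^p$ colors and error
$\delta/(2p)$. We obtain a graph whose degree $d\le(pk/\delta)^{O(1)}$ is a power
of two. Let $\Gamma(x,s)$ be the $s$-th neighbor of $x$, and let $m$ be the least
power of two with $m\ge2pdk/\delta^2$. Read the first $mp\log d$ bits of
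$x\in\bits^n$ as a list of tuples $s^1,\dots,s^m\in[d]^p$. On seed
$(x,i)\in\bits^n\times[m]$, the generator gives player $j$ the input
$\Gamma(x,s^i_j)$.

Fix message functions $c_1,\dots,c_p$ and a referee $T:[K]^p\to\bits$. We first
replace $s^i$ by a fresh uniform tuple $s\in[d]^p$. For
$\gamma:[p]\times[d]\to[K]$ put
\[
f_\gamma(s)=T(\gamma(1,s_1),\dots,\gamma(p,s_p)),\qquad
Z_\gamma=\sum_{i=1}^m\bigl(f_\gamma(s^i)-\E_sf_\gamma(s)\bigr).
\]
The replacement lowers the acceptance probability by $\E_xZ_{\gamma_x}/m$, where
$\gamma_x(j,a)=c_j(\Gamma(x,a))$. The tuples $s^i$ are uniform and independent,
and there are $K^{pd}$ functions $\gamma$. By Lemma~\ref{l_conc}, with $\ell=1$,
\[
\frac1m\E_x\max_\gamma Z_\gamma\le\sqrt{\frac{pdk\ln2}{2m}}\le\frac\delta2 .
\]
The same holds for $1-T$, so the acceptance probability changes by at most
$\delta/2$.

Now replace the inputs $\Gamma(x,s_j)$ by independent uniform strings, one at a
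time. At step $j$, fix the strings already substituted and the labels
$s_{j+1},\dots,s_p$. The messages of the players other than $j$ then form a
coloring of $x$ with at most $K^p$ colors. The input of player $j$ changes from a
random neighbor of $x$ to a uniform vertex. Each step therefore costs at most
$\delta/(2p)$.
\end{proof}

\subsection{Quantum messages}

Suppose now that each of two players sends $k$ qubits. The parties may share
random bits, but no entanglement. The random construction of~\cite{GP14} takes a
union bound over classical colorings and does not address this model.

A \emph{quantum test} assigns $K\times K$ density matrices $\rho_u,\sigma_u$ to
each $u\in V$, and specifies an operator $0\preceq T\preceq I$ on
$\mathbb C^K\otimes\mathbb C^K$. Its value on $M$ is
$|V|^{-1}\sum_{u,v}M_{uv}\tr(T(\rho_u\otimes\sigma_v))$. Let $\nq M$ be the largest
absolute value of such a test.

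\begin{theorem}\label{t_q}
With larger constants, Theorem~\ref{t_main} holds for $\nq{\cdot}$. Hence
Corollary~\ref{c_prg} holds for $k$-qubit messages.
\end{theorem}

We will need the matrix Azuma inequality.

\begin{lemma}[{\cite[Theorem~7.1]{Tro12}}]\label{l_tropp}
Let $X_1,\dots,X_m$ be a martingale difference sequence of Hermitian matrices of
dimension $\Delta$, with $\nop{X_j}\le\ell$ for all $j$. Then for all $s\ge0$,
\[
\Pr\Bigl[\lambda_{\max}\Bigl(\sum_jX_j\Bigr)\ge s\Bigr]
\le\Delta\,e^{-s^2/(8m\ell^2)} .
\]
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{t_q}]
Values on doubly stochastic matrices still lie in $[0,1]$, and the proofs of
Lemma~\ref{l_norm}(1)--(3) are unchanged. For part (4), let row $u$ of $R$ list the
entries of $\rho_u$, and let row $v$ of $R'$ list those of $\sigma_v$. Then
$\|R\|_F,\|R'\|_F\le\sqrt{|V|}$. The matrix
$\sum_{u,v}M_{uv}\rho_u\otimes\sigma_v$ has the same entries as
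$R^{\mathsf T}MR'$, so its Frobenius norm is at most $|V|\nop M$. Since
$\|T\|_F\le K$, we get $\nq M\le K\nop M$.

It remains to replace Lemma~\ref{l_cloud}. Fix a quantum test. Take two registers
of dimension $K$ for each $(a,z)\in[D]\times[q]$, a left one and a right one. Let
$T_{az,by}$ act as $T$ on the left register $(a,z)$ and the right register
$(b,y)$, and as the identity on the others. Put
\[
S(\pi)=\sum_{z,y\in[q]}\ \sum_{a\in[D]}
\Bigl(T_{az,\,\pi_{z,y}(a)y}-\frac1D\sum_{b\in[D]}T_{az,by}\Bigr).
\]
Let $\omega_v$ be the product state with $\rho_{(v,a,z)}$ in the left register
$(a,z)$ and $\sigma_{(v,b,y)}$ in the right register $(b,y)$. The value of the test
on $H-H_*$ is
\[
\frac1{q^2D}\E_v\tr\bigl(\omega_vS(\pi^v)\bigr)
\le\frac1{q^2D}\E_v\lambda_{\max}\bigl(S(\pi^v)\bigr).
\]
For a uniform table we have $\E S(\pi)=0$. The transposition argument of
Lemma~\ref{l_cloud} writes $S(\pi)$ as a sum of $q^2D$ martingale differences, each
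of operator norm at most $2$. By Lemma~\ref{l_tropp} and \eqref{e_bal},
\[
\Pr_v\Bigl[\lambda_{\max}(S(\pi^v))\ge10\sqrt{k/q}\cdot q^2D\Bigr]
\le2K^{2qD}e^{-100kqD/32}\le2e^{-1.7kqD}\le\sqrt{k/q}.
\]
Moreover, $\lambda_{\max}(S(\pi))\le q^2D$ always holds. Using $I-T$ for the other
sign, we conclude that $\nq{H-H_*}\le11\sqrt{k/q}$.

Lemma~\ref{l_prod} thus holds with $22$ in place of $4$. As $22/\sqrt{32}<4$, the
proof of Theorem~\ref{t_main} goes through once $256$ is replaced by $32\cdot256$
in \eqref{e_par}.
\end{proof}

\subsection{An explicit ultra-separation}

In the \emph{Simultaneous Two-Way} model the two players send their messages to
each other at the same time, and both must then output the answer. Bar-Yossef,
Jayram, Kumar and Sivakumar~\cite{BJKS02} gave an explicit function that has cost
$O(\log n)$ in this model and cost $\Omega(\sqrt n)$ in SMP. Jain and
Klauck~\cite{JK09} extended the lower bound to quantum messages.

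Gavinsky and Pudl\'ak call two models \emph{ultra-separated} if some total function
$f$ has polylogarithmic cost in the first, while the uniform distributions on
$f^{-1}(0)$ and on $f^{-1}(1)$ both fool the protocols of cost $n^{\Omega(1)}$ in
the second, with error below $1/3$. They ultra-separated these two models, with
the optimal cost $\Omega(n)$, by a function that comes from a random graph. Our
function is explicit and resists quantum messages, though its exponent is smaller.

\begin{theorem}\label{t_sep}
There is a polynomial-time computable $f:\bits^n\times\bits^n\to\bits$ with
Simultaneous Two-Way cost $O(\log n)$, such that the uniform distributions on
$f^{-1}(0)$ and on $f^{-1}(1)$ both $\frac14$-fool all SMP protocols with messages
of $k$ qubits, for some $k\in\Theta(n^{1/19})$.
\end{theorem}

\begin{proof}
Let $f$ be the adjacency function of the simple graph given by Theorem~\ref{t_q}
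for $\delta=1/4$ and the largest admissible $k$. Its degree is $d\in O(n^{2/19})$.
The uniform distribution on $f^{-1}(1)$ is that of a random edge. The uniform
distribution on $f^{-1}(0)$ is at distance $d/2^n$ from the uniform distribution
on all pairs.

For the protocol, regard the inputs as polynomials of degree below $n$ over a field
of size between $10nd$ and $20nd$. Each player sends a random field element and the
value of his or her polynomial there. The recipient accepts if one of the $d$
neighbors of his or her own input has the same value. Each player errs with
probability at most $1/10$.
\end{proof}

\section{Discussion}

Two questions remain. The first is whether degree $O(\log K)$, or even
$(\log K)^{2-\varepsilon}$, can be achieved explicitly. By
Proposition~\ref{p_two}, this cannot be done by composing two independent steps of
equal degree, so the zig-zag product would have to give way to something else.

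The second is whether $K$ can be polynomial in the number of vertices, as it is for
random graphs. We have not tried to optimize the exponent $19$. However, our
method needs the name of a cloud to be longer than the list of all the colors in
that cloud, and so it does not reach $\log K\in\Omega(n)$. A construction of degree
$n^{O(1)}$ in that range would make the linear separation of~\cite{GP14} explicit.

Lemma~\ref{l_prod} may be useful in other settings. It says that, against observers
who send short messages, the degree of any regular graph with sufficiently long
vertex names can be lowered while the distribution of its edges is nearly
preserved. The analysis of this step makes no use of eigenvalues.

\end{document}
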